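\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Fit}{Fit}
\title{Tiling edge-coloured hypergraphs with few monochromatic degenerate hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_1,F_2,\ldots$ be $k$-uniform hypergraphs with $v(F_n)=n$ whose skeletons are $d$-degenerate and have maximum degree at most $\lambda n/\log n$. We prove that the vertex set of every $r$-edge-coloured complete $k$-uniform hypergraph can be partitioned into boundedly many monochromatic copies of these hypergraphs. For $k\ge3$ our bound is $\lambda\tw_k(O(d))$, where $\tw_k$ is the tower function of height $k$. The dependence on $\lambda$ is best possible, and so is the dependence on $d$ when $r\ge4$. We also obtain the optimal constant in the hypergraph Burr--Erd\H os theorem. For graphs our bound is $\lambda\exp(O(d^6))$. This answers a question of Corsten and Mendon\c ca and extends the bound conjectured by Grinshpun and S\'ark\"ozy from maximum degree to degeneracy.

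\medskip\noindent
{\scriptsize\textbf{2020 Mathematics Subject Classification: 05C55 (primary); 05C65, 05C70 (secondary).}}
\end{abstract}

\section{Introduction and main results}

Bessy and Thomass\'e~\cite{BT}, confirming a conjecture of Lehel, showed that a red cycle and a blue cycle suffice to partition the vertices of any red/blue complete graph. With $r$ colours, a number of cycles depending only on $r$ is still enough, by a theorem of Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP}. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} extended this to tight cycles in hypergraphs and to powers of cycles. This paper is about which other graphs and hypergraphs can take the place of cycles.

A \emph{sequence of $k$-graphs} is a family $\cF=\{F_1,F_2,\ldots\}$ of $k$-uniform hypergraphs with $v(F_n)=n$. In an edge-coloured $k$-graph, a \emph{tile} is a monochromatic copy of a member of $\cF$. A \emph{tiling} of a vertex set is a family of tiles whose vertex sets partition it. The \emph{tiling number} $\tau_r(\cF)$ is the least $t$, possibly infinite, such that every $r$-edge-coloured complete $k$-graph has a tiling with at most $t$ tiles.

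Grinshpun and S\'ark\"ozy~\cite{GS} proved that $\tau_2(\cF)\le2^{O(\Delta\log\Delta)}$ for sequences of graphs of maximum degree $\Delta$, and proposed the following.

\begin{conj}[Grinshpun--S\'ark\"ozy~\cite{GS}]\label{conj:GS}
For each $r$ there is a constant $C_r$ such that $\tau_r(\cF)\le\exp(\Delta^{C_r})$ whenever $\Delta\ge2$ and $\cF$ is a sequence of graphs of maximum degree at most $\Delta$.
\end{conj}

Corsten and Mendon\c ca~\cite{CM} showed that these tiling numbers are finite, with a bound that is triply exponential in $\Delta$. Gir\~ao and Janzer~\cite{GJ} proved the bound $\exp(C_r\Delta)$ for bipartite graphs.

A bounded tiling contains a tile of linear size, so the problem is closely tied to linear Ramsey numbers. There the natural parameter is degeneracy. Lee~\cite{Lee} proved the Burr--Erd\H os conjecture that $d$-degenerate graphs on $n$ vertices have Ramsey number $O_d(n)$, and Chen and Lin~\cite{CL} recently reduced the constant to $2^{O(d^2)}$. For tilings some restriction on the degrees is needed, since stars have infinite tiling number. Corsten and Mendon\c ca could allow degrees up to $\sqrt n/\log n$ under the stronger assumption of bounded arrangeability. They asked whether degenerate graphs have finite tiling number if their degrees grow slowly enough~\cite[Question~1]{CM}.

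We answer this question in every uniformity, with the optimal condition on the degrees. The \emph{skeleton} of a $k$-graph $F$ is the graph on $V(F)$ in which two vertices are adjacent if they lie in a common edge. We call $F$ \emph{$d$-degenerate} if its skeleton is. This is the skeletal degeneracy of Fox, Sankar, Simkin and Zhou~\cite{FSSZ}, who extended Lee's theorem to hypergraphs. Degrees and neighbours in $F$ always refer to the skeleton. Let $\cF_k(d,\lambda)$ be the collection of sequences of $d$-degenerate $k$-graphs with
\[
\Delta(F_n)\le\lambda n/\log n\qquad\text{for all }n\ge2,
\]
where $\log$ has base $2$. Put $\tw_1(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$.

\begin{thm}\label{thm:main}
For all $k,r\ge2$ there is a constant $C$ such that, for all $d\ge k$, $\lambda\ge1$ and $\cF\in\cF_k(d,\lambda)$,
\[
\tau_r(\cF)\le
\begin{cases}
\lambda\exp(Cd^6)&\text{if }k=2,\\
\lambda\tw_k(Cd)&\text{if }k\ge3.
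\end{cases}
\]
\end{thm}

Conjecture~\ref{conj:GS} follows on taking $k=2$ and $d=\lambda=\Delta$. The dependence on $\lambda$ is linear in the worst case, and $n/\log n$ cannot be replaced by any function of larger order. For $k\ge3$ and $r\ge4$, the dependence on $d$ is optimal up to the value of $C$. These lower bounds are in Section~\ref{sec:concluding}. For graphs we do not obtain the optimal power of $d$.

The proof also gives the following bound on the $r$-colour Ramsey number $R_r(H)$, with no assumption on the maximum degree.

\begin{thm}\label{thm:ramsey}
For all $k\ge3$ and $r\ge2$ there is a constant $C$ such that, for $d\ge k$, every $d$-degenerate $k$-graph $H$ on $n$ vertices satisfies $R_r(H)\le\tw_k(Cd)\,n$.
\end{thm}

For $r\ge4$ this is tight up to $C$, as complete hypergraphs show. It is the analogue for $k\ge3$ of Sudakov's conjecture~\cite{Sud} that the Burr--Erd\H os constant for graphs is $2^{O(d)}$. With maximum degree in place of degeneracy, it was proved by Conlon, Fox and Sudakov~\cite{CFS} for $k\ge4$, and very recently by Dragani\'c and Sudakov~\cite{DS} for $k=3$.

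Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:embedding} develops a random embedding procedure and proves Theorem~\ref{thm:ramsey}. Section~\ref{sec:proof} contains the Absorption Lemma and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:concluding} discusses lower bounds and an extension to incomplete hosts.

\section{Proof overview}\label{sec:overview}

We follow the absorption scheme of~\cite{BCFPS,CM}, but use neither a regularity lemma nor a blow-up lemma. At each step we build an absorber, let it take every uncovered vertex that it can, and tile most of the remaining vertices greedily. Later absorbers may borrow a few vertices from earlier ones. The task is to bound the number of steps.

An absorber is built around a large monochromatic hypergraph $F$, in which we single out many pairwise non-adjacent vertices of low degree, called \emph{buffers}. A host vertex \emph{fits} a buffer if it could replace the image of that buffer. Using the switching method of Gir\~ao and Janzer~\cite{GJ}, we can absorb every vertex that fits many buffers from a suitable subfamily.

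To embed $F$ we first find many monochromatic copies of a complete $(d+1)$-partite $k$-graph with parts of size $O(d)$. We fix one copy and use it to guide a version of Lee's random greedy algorithm~\cite{Lee}. This use of a single guiding structure follows Chen and Lin~\cite{CL}, and is close to~\cite{DS} and~\cite{FSSZ}. To get the right tower bound, we blow up the parts one at a time \emph{during} the proof of Ramsey's theorem, while there are still many candidates for the next part. We can then choose a candidate that is cheap to blow up.

The main difficulty is that we cannot show that a given vertex fits many buffers. A few vertices embedded early may influence all later choices, so lower-tail estimates are not available. Upper-tail estimates survive, because most vertices are chosen from distributions of bounded density. Our main observation is that these are enough. Consider several absorbers that borrow from the same sets. For each of them, choose a vertex $v$ that fits many of its buffers. The vertices chosen later were not absorbed, so they fit very few of these buffers. Hence many buffers have neighbourhoods that suit $v$ and none of the later vertices. By the upper-tail estimate, such neighbourhoods form a set of large measure. These sets are disjoint for different absorbers, so there can only be few absorbers. This argument replaces the density increment of~\cite{CM}.

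\section{Embedding degenerate hypergraphs}\label{sec:embedding}

In this section and the next, fix $k,r\ge2$, $d\ge k$ and an $r$-edge-coloured complete $k$-graph with vertex set $V$. Let $\Gamma_i$ be the $k$-graph of edges of colour $i$. Implicit constants may depend on $k$ and $r$. When we say that $k$ vertices form an edge, it is understood that they are distinct. Put
\[
q=d+1,\qquad D=4d,\qquad s=4D.
\]

\subsection{Rich systems}

We define an integer $M$ and a family of $r$-colourings of the $k$-subsets of $[M]$, called \emph{templates}.
\begin{itemize}
\item If $k=2$, then $M=ds+1$ and the templates are the $r$ constant colourings.
\item If $k\ge3$, then $M=s(2r)^{rd}+1$ and the templates are the colourings in which the colour of a set depends only on its two smallest elements.
\end{itemize}
The number $t$ of templates satisfies $r\le t\le r^{M^2}$. A sequence of $M$ distinct vertices \emph{realises} a template if it induces that colouring. There is an integer $R\ge M$ such that
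\begin{equation}\label{eq:R}
\text{every sequence of $R$ distinct vertices has a subsequence realising a template.}
\end{equation}
For $k=2$ we take $R=r^{rM}$, by Ramsey's theorem. For $k\ge3$ we use the Erd\H os--Rado reduction~\cite{ER}: if $a\ge j\ge3$, then every $r$-colouring of the $j$-subsets of an ordered set of size $r^{a^{j-1}}$ has an $a$-element subset on which the colour of a set depends only on its $j-1$ smallest elements. Applying this for $j=k,\ldots,3$ gives $R\le\tw_{k-1}(O(M^2))$.

Put
\[
\alpha=\frac1{tR^M},\qquad
\beta=\begin{cases}(\alpha/2)^s s^{-ds}&\text{if }k=2,\\ (\alpha/2)^{s2^{rd}}&\text{if }k\ge3.\end{cases}
\]
Let $Q$ be the least integer that is at least $1/\beta$, at least $2^{2(D+1)^k}$, and at least a sufficiently large absolute constant. Then $Q\ge2tR^M$ and
\begin{equation}\label{eq:Q}
Q\le\exp(O(d^5))\ \text{ if }k=2,\qquad Q\le\tw_k(O(d))\ \text{ if }k\ge3.
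\end{equation}

Let $G$ be a $k$-graph on $V$. A tuple $T=(T_1,\ldots,T_q)$ with $T_c\in V^s$ is \emph{complete} if any $k$ vertices taken from $k$ different $T_c$ form an edge of $G$. A system $(\nu_1,\ldots,\nu_q)$ of probability measures on $V$ is \emph{rich in $G$} if, when all entries of each $T_c$ are sampled independently from $\nu_c$, the tuple $T$ is complete with probability at least $1/Q$. A \emph{random transversal} of $U_1,\ldots,U_M$ consists of one uniformly random vertex from each set, chosen independently.

\begin{lemma}\label{lem:rich}
Let $U_1,\ldots,U_M,O\subseteq V$. Suppose that, with probability at least $\alpha/2$, a random transversal of $U_1,\ldots,U_M$ avoids $O$ and realises a given template. Then for some colour $i$ there is a system $(\nu_1,\ldots,\nu_q)$ that is rich in $\Gamma_i-O$, where $\nu_1$ is uniform on $U_M$ and
\begin{itemize}
\item if $k=2$, then $\nu_2,\ldots,\nu_q$ are the averages of the uniform measures on consecutive groups of $s$ of the sets $U_1,\ldots,U_{M-1}$;
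\item if $k\ge3$, then each of $\nu_2,\ldots,\nu_q$ is uniform on one of $U_1,\ldots,U_{M-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We consider configurations in which each position $j$ in some subset of $[M]$ receives either one or $s$ independent uniformly random vertices of $U_j$. The \emph{density} of a configuration is the probability that any $k$ vertices from $k$ different positions avoid $O$ and form an edge of the colour prescribed by the template. Deleting a position does not decrease the density. Suppose that a configuration has density $p>0$, that position $j$ receives one vertex, and that deleting $j$ gives density $p'$. By Jensen's inequality, giving position $j$ instead $s$ vertices results in density at least
\begin{equation}\label{eq:jensen}
p'(p/p')^s\ge p^s.
\end{equation}
We call this \emph{blowing up} $j$. Initially every position receives one vertex, and the density is at least $\alpha/2$.

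If $k=2$, blow up $M$. With probability $s^{-ds}$, for all $c\ge2$ and $a\in[s]$, the $a$th entry of $T_c$ is drawn from the $a$th set of its group. So $T$ is complete with probability at least $\beta$.

Now let $k\ge3$. Choose $\chi\colon\binom{[M]}2\to[r]$ so that the template gives each $k$-set the $\chi$-colour of its two smallest elements. We perform $rd$ rounds, maintaining a set $C$ of candidate positions that starts as $[M-1]$. Suppose that the current density is $p$, and let $j_1<\dots<j_s$ be the $s$ largest candidates. Let $p_a$ be the density after deleting $j_{a+1},\ldots,j_s$. Since $p_0\le1$ and $p_s=p$, some $a\in[s]$ satisfies $p_a/p_{a-1}\ge p^{1/s}$. Delete $j_{a+1},\ldots,j_s$ and blow up $j_a$. By~\eqref{eq:jensen}, the new density is at least $p_{a-1}p\ge p^2$. Next, let $i$ be the most frequent value of $\chi(\{j,j_a\})$ among the candidates $j<j_a$, and \emph{mark} $j_a$ with $i$. The candidates $j<j_a$ with this value form the new set $C$, and the other candidates below $j_a$ are deleted.

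As long as $|C|\ge2s$, a round divides $|C|$ by at most $2r$. By the choice of $M$, all $rd$ rounds can therefore be performed. Some $d$ of the blown-up positions have the same mark $i$, and every pair of them has $\chi$-colour $i$. Keep only these positions and $M$, and blow up $M$. As $k\ge3$, the template gives colour $i$ to every $k$-set of the remaining positions. The final density is at least $(\alpha/2)^{s2^{rd}}=\beta$.
\end{proof}

\begin{cor}\label{cor:rich}
If $U\subseteq V$ and $|U|\ge R^2$, then $q$ copies of the uniform measure on $U$ form a system that is rich in some $\Gamma_i$.
\end{cor}

\begin{proof}
With probability at least $1/2$, $R$ independent random vertices of $U$ are distinct. By~\eqref{eq:R}, some template is realised by $M$ independent random vertices of $U$ with probability at least $1/(2tR^M)=\alpha/2$. Apply Lemma~\ref{lem:rich} with $O=\emptyset$.
\end{proof}

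\subsection{The random embedding}\label{subsec:process}

Let $(\nu_1,\ldots,\nu_q)$ be rich in $G$. We refer to the elements of $[q]$ as \emph{classes}. Given $T$, a family of at most $k$ vertices with distinct classes is \emph{extendable} if every way of completing it to $k$ vertices, by adding one entry from each of some further $T_c$ whose classes it does not use, gives an edge of $G$. Thus the empty family is extendable exactly when $T$ is complete, and a family of size $k$ is extendable exactly when it is an edge.

A \emph{pattern} is a tuple $\pi=(c;c_1,\ldots,c_\ell;\cK)$ of the following form. We have $0\le\ell\le D$, $c\in[q]$ and $c_1,\ldots,c_\ell\in[q]\setminus\{c\}$. The family $\cK$ consists of subsets of $[\ell]$ of size at most $k-1$, contains $\emptyset$, and $j\mapsto c_j$ is injective on each of its members. The number of patterns is at most $(D+1)q^{D+1}2^{(D+1)^{k-1}}\le Q$. Write $\nu_\pi=\nu_{c_1}\times\dots\times\nu_{c_\ell}$.

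For $y\in V^\ell$ and $e\in\cK$, let $y_e=(y_j)_{j\in e}$, where $y_j$ has class $c_j$. The \emph{list} $L_\pi(y)$ is the set of vertices $x$ such that, for all $e\in\cK$, adding $x$ with class $c$ to $y_e$ gives an extendable family. We need two facts, both immediate from the definition:
\begin{itemize}
\item $L_\pi(y)$ does not depend on $T_c$;
\item if $y_e$ is extendable for every $e\in\cK$, then $T_c\subseteq L_\pi(y)$.
\end{itemize}
Put $g_\pi(y)=\nu_c(L_\pi(y))^{-s}$ if $T_c\subseteq L_\pi(y)$, and $g_\pi(y)=0$ otherwise. By the first fact, the expectation of $g_\pi(y)$ over $T_c$ is at most $1$. Sum over all patterns and condition on $T$ being complete. This shows that we may fix a complete $T$, with the entries of each $T_c$ in the support of $\nu_c$, such that
\begin{equation}\label{eq:moment}
\int g_\pi\,d\nu_\pi\le Q^2\qquad\text{for every pattern }\pi.
\end{equation}

Now let $F$ be a $k$-graph on $n$ vertices. Suppose that we are given a proper colouring $c\colon V(F)\to[q]$ of its skeleton, and an ordering of $V(F)$ in which each vertex has at most $D$ earlier neighbours. Assume that
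\begin{equation}\label{eq:atoms}
\nu_c(\{x\})\le\frac1{Q^5n}\qquad\text{for all }c\in[q]\text{ and }x\in V.
\end{equation}
A \emph{face} of $F$ is a set that has at most one element or is contained in an edge. If $u_1,\ldots,u_\ell$ are the earlier neighbours of $v$, in order, let
\[
\pi_v=(c(v);c(u_1),\ldots,c(u_\ell);\cK_v),
\]
where $\cK_v$ consists of the sets $e$ for which $\{u_j:j\in e\}\cup\{v\}$ is a face.

Partition $V$ into sets $Z_0,Z_1,\ldots$ by placing each vertex in $Z_a$ with probability $2^{-a-1}$, independently. These sets will keep vertices with short lists from competing with vertices with long lists. We define a map $\phi$ along the ordering. When we reach $v$, put
\[
y_v=(\phi(u_1),\ldots,\phi(u_\ell)),\qquad L_v=L_{\pi_v}(y_v),\qquad
\omega_v=\frac1{\nu_{c(v)}(L_v)},\qquad a(v)=\lfloor\log\omega_v\rfloor .
\]
We \emph{abort} if one of the following holds.
\begin{enumerate}[({A}1)]
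\item The sum of $\omega_u^4$ over $v$ and all earlier vertices exceeds $Q^4n$.
\item $\nu_{c(v)}(L_v\cap Z_{a(v)})<1/(4\omega_v^2)$.
\end{enumerate}
Otherwise we sample $\phi(v)$ from $\nu_{c(v)}$, conditioned on the set of unused vertices of $L_v\cap Z_{a(v)}$. We put $\omega_v=0$ if $v$ is never reached.

By induction, the image of every fully embedded face is extendable. Hence $T_{c(v)}\subseteq L_v$ whenever $v$ is reached, so $\omega_v$ is finite and $\omega_v^s=g_{\pi_v}(y_v)$. If we never abort, then $\phi$ embeds $F$ in $G$. Since $q\ge k$, every image lies in an edge of $G$.

\begin{lemma}\label{lem:embed}
The procedure has the following properties.
\begin{enumerate}[(i)]
\item Given the partition and all earlier choices, the law of $\phi(v)$ is at most $8\omega_v^2\,\nu_{c(v)}$.
\item $\E\,\omega_v^{2D}\le Q^3$ for every $v\in V(F)$.
\item The probability of aborting is at most $2/Q$.
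\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we do not abort at $v$. Every earlier vertex $u$ embedded in $Z_{a(v)}$ has $\omega_u>\omega_v/2$, so there are at most $16Q^4n/\omega_v^4$ of them. By~\eqref{eq:atoms}, their images have measure at most $1/(8\omega_v^2)$. The unused part of $L_v\cap Z_{a(v)}$ therefore has measure at least $1/(8\omega_v^2)$. This proves~(i).

Fix the partition. Let $I_v$ be the indicator that $v$ is reached, and put $\sigma_v=\prod_{j=1}^\ell8\omega_{u_j}^2$. The value $\omega_u$ is known before $\phi(u)$ is chosen. So we can integrate out $\phi(u_\ell),\ldots,\phi(u_1)$ in turn using~(i), which gives
\begin{equation}\label{eq:change}
\E\big[I_v\,g(y_v)/\sigma_v\big]\le\int g\,d\nu_{\pi_v}\qquad\text{for every }g\ge0.
\end{equation}
We show by induction along the ordering that $\E\,\omega_v^{2D}\le8^DQ^2$. Each $\omega_u$ is either $0$ or at least $1$, so H\"older's inequality and the induction hypothesis give $\E[I_v\sigma_v]\le8^D\cdot8^DQ^2$. Since $s=4D$, the Cauchy--Schwarz inequality, \eqref{eq:moment} and~\eqref{eq:change} yield
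\[
\E\,\omega_v^{2D}\le\E\big[I_v\,\omega_v^s/\sigma_v\big]^{1/2}\,\E[I_v\sigma_v]^{1/2}\le8^DQ^2\le Q^3.
\]
This proves~(ii). By Markov's inequality, (A1) occurs with probability at most $1/Q$.

Put $z=Q^2\sqrt n$. As long as (A1) has not occurred, every $\omega_u^2$ is at most $z$. Fix a set $L$ with $\nu_c(L)=1/\omega$ and $\omega^2\le z$, and let $a=\lfloor\log\omega\rfloor$. Over the random partition, $\nu_c(L\cap Z_a)$ is a sum of independent terms, each at most $1/(Q^5n)$, and its mean is at least $1/(2\omega^2)$. By Chernoff's inequality it is less than $1/(4\omega^2)$ with probability at most $\exp(-Q^5n/(16z))\le e^{-z}$.

For a fixed partition, apply~\eqref{eq:change} to the indicator of those $y$ whose lists fail in this way, and then average over the partition. This shows that we abort at $v$ because of (A2), without (A1), with probability at most $(8z)^De^{-z}$. Finally, $n(8z)^De^{-z}\le z^{2D+2}e^{-z}\le1/Q$, because $z\ge Q^2$ and $Q\ge2^{2(D+1)^2}$. This proves~(iii).
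\end{proof}

\begin{cor}\label{cor:ramsey}
If $F$ is a $d$-degenerate $k$-graph on $n$ vertices, then every set of at least $Q^5n$ vertices of $V$ contains a monochromatic copy of $F$.
\end{cor}

\begin{proof}
The skeleton of $F$ is $q$-colourable and has an ordering in which every vertex has at most $d$ earlier neighbours. Apply Corollary~\ref{cor:rich} and Lemma~\ref{lem:embed}.
\end{proof}

Together with~\eqref{eq:Q}, this proves Theorem~\ref{thm:ramsey}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\lambda\ge1$ and $\cF\in\cF_k(d,\lambda)$, and put
\[
\eps=Q^{-36D},\qquad J=Q/\eps,\qquad m=\lceil4\lambda J^2\rceil,\qquad N_0=4m^2Q^6.
\]
We begin with the usual greedy statement.

\begin{prop}\label{prop:greedy}
For every $U\subseteq V$ and $\eta\in(0,1)$, all but at most $\eta|U|$ vertices of $U$ can be covered by at most $\lceil2Q^5\ln(1/\eta)\rceil$ disjoint tiles inside $U$.
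\end{prop}

\begin{proof}
By Corollary~\ref{cor:ramsey}, any $u\ge1$ vertices contain a tile of order $\max\{1,\lfloor u/Q^5\rfloor\}\ge u/(2Q^5)$. Remove such tiles repeatedly.
\end{proof}

We also need the following lemma of Gir\~ao and Janzer.

\begin{lemma}[{\cite[Section~2.3]{GJ}}]\label{lem:GJ}
For every $0<\delta<1/100$ there is $\kappa=\Omega(\delta^{27})$, with an absolute implicit constant, such that the following holds. Consider a bipartite graph with parts $B$ and $Y$, where $|B|\le|Y|$ and every vertex of $B$ has at least $\delta|Y|$ neighbours. Then there are a set $B'\subseteq B$ with $|B'|\ge\kappa|B|$ and an injection $f\colon B'\to Y$, with $f(b)\in N(b)$ for all $b\in B'$, having the following property. For any distinct $x,y\in B'$ there are at least $\kappa|B'|$ pairwise disjoint pairs $(z,w)$ of distinct elements of $B'$ with
\[
f(x)\in N(z),\qquad f(z)\in N(w),\qquad f(w)\in N(y).
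\]
\end{lemma}

\subsection{The Absorption Lemma}

A \emph{slot} is a pair $(\pi,y)$, where $\pi=(1;c_1,\ldots,c_\ell;\cK)$ is a pattern and $y\in V^\ell$. A vertex $x$ \emph{fits} this slot in colour $i$ if $y_e$ and $x$ together form an edge of $\Gamma_i$ for every $e\in\cK$ of size $k-1$. Let $\Fit_i(x)$ be the set of slots that $x$ fits in colour $i$. Given $\nu_2,\ldots,\nu_q$, define a measure on the set of slots by
\[
\mu(E)=\sum_\pi\nu_\pi\big(\{y:(\pi,y)\in E\}\big).
\]
Its total mass is at most $Q$. It is important that $\mu$ does not depend on $\nu_1$.

\begin{lemma}[Absorption Lemma]\label{lem:abs}
Let $U\subseteq S\subseteq V$ with $|S|\ge N_0$ and $|U|\ge|S|/Q$. Let $(\nu_1,\ldots,\nu_q)$ be rich in some $G\subseteq\Gamma_i$, where $\nu_1$ is uniform on $U$ and no $\nu_c$ gives a vertex more than $1/|U|$. Then there are sets $W\subseteq A\subseteq V$ and a vertex $v\in S$ with the following properties.
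\begin{enumerate}[(i)]
\item $W\subseteq U$, $|W|\ge|S|/Q^{36}$ and $|A\setminus S|\le|S|$. Each vertex of $A\setminus S$ lies in an edge of $G$ and in the support of some $\nu_c$.
\item For every $W'\subseteq W$ with $|W'|\le|S|/J^2$, the set $A\setminus W'$ has a tiling with at most $m+J$ tiles.
\item For every $P\subseteq S\setminus A$ with $|P|\le J$, we have
\[
\mu\Big(\Fit_i(v)\setminus\bigcup_{x\in P}\Fit_i(x)\Big)\ge\eps.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=\lfloor|S|/Q^6\rfloor$. Then $n\ge4m^2$, $Q^5n\le|U|$ and $|S|\le Q^7n$. Let $F$ be an $n$-vertex disjoint union of $m$ members of $\cF$ whose orders are as equal as possible. These orders lie between $\sqrt n$ and $2n/m$, so
\[
\Delta(F)\le\frac{4\lambda n}{m\log n}\le\Delta:=\frac n{J^2\log n}.
\]
At least half of the vertices of $F$ have degree at most $D$. Hence there is a proper $q$-colouring of the skeleton in which class $1$ contains a set $B$ of at least $n/(2q)$ such vertices. These are our buffers. Order $V(F)\setminus B$ so that each vertex has at most $d$ earlier neighbours, and put $B$ last. Run the procedure of Section~\ref{subsec:process}; note that~\eqref{eq:atoms} holds.

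The slot of a buffer $b$ is $(\pi_b,y_b)$, and we say that $x$ \emph{fits} $b$ if it fits this slot in colour $i$. Every vertex of $L_b$ fits $b$. No edge of $F$ contains two buffers. So if we move any buffers to vertices that fit them, keeping the map injective, we still have an embedding of $F$ in $\Gamma_i$.

Call a buffer $b$ \emph{good} if it is embedded, $\omega_b\le Q$, and $\omega_u\le Q$ for each neighbour $u$ of $b$. By Lemma~\ref{lem:embed}(ii), any given vertex $u$ has $\omega_u>Q$ with probability at most $Q^{3-2D}\le Q^{-13}$. By Markov's inequality and Lemma~\ref{lem:embed}(iii), with probability at least $1-3/Q$ we do not abort and there are at least $n/Q$ good buffers.

The following upper-tail estimate is the only place where we use the bound on $\Delta(F)$.

\begin{claim}\label{claim:upper}
Let $E$ be a fixed set of slots with $\mu(E)<\eps$. With probability at least $1-n^{-5J}$, fewer than $Q^{-32}n$ good buffers have their slots in $E$.
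\end{claim}

\begin{proof}
Let $b$ be a buffer with neighbours $u_1,\ldots,u_\ell$, in order. Once $u_1,\ldots,u_j$ are embedded, let $p_j(b)$ be the probability that $(\pi_b,y)\in E$, where the first $j$ entries of $y$ are $\phi(u_1),\ldots,\phi(u_j)$ and the others are sampled independently from their measures. Say that $b$ \emph{jumps at $u_j$} if $p_j(b)>Q^{36}p_{j-1}(b)$. We have $p_0(b)<Q^{-36D}$, and $p_\ell(b)=1$ if the slot of $b$ lies in $E$. So every buffer whose slot lies in $E$ jumps at one of its neighbours.

For $u\notin B$, let $X_u$ be the number of buffers that jump at $u$ if $u$ is embedded and $\omega_u\le Q$, and let $X_u=0$ otherwise. Then $0\le X_u\le\Delta$, and it suffices to bound $\sum_uX_u$. If $\phi(u)$ were sampled from $\nu_{c(u)}$, a given buffer would jump at $u$ with probability at most $Q^{-36}$, by Markov's inequality. Lemma~\ref{lem:embed}(i) therefore shows that, whatever the earlier choices were, the conditional expectation of $X_u$ is at most $8Q^{-34}|N(u)\cap B|$. These bounds sum to at most $8DQ^{-34}n\le Q^{-33}n$. Since $e^x\le1+2x$ on $[0,1]$, successive conditioning gives
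\[
\E\exp\Big(\sum_uX_u/\Delta\Big)\le\exp(2Q^{-33}n/\Delta).
\]
Hence $\sum_uX_u\ge Q^{-32}n$ with probability at most
\[
\exp(-Q^{-33}n/\Delta)=\exp(-Q^{-33}J^2\log n)\le n^{-5J}.\qedhere
\]
\end{proof}

There are at most $(|S|+1)^{J+1}\le n^{4J}$ sets of the form
\begin{equation}\label{eq:test}
\Fit_i(v)\setminus\bigcup_{x\in P}\Fit_i(x),\qquad v\in S,\quad P\subseteq S,\quad|P|\le J.
\end{equation}
We may therefore fix an embedding $\phi$ with at least $n/Q$ good buffers, for which the conclusion of Claim~\ref{claim:upper} holds for every set~\eqref{eq:test} of measure less than $\eps$.

Let $Y=U\setminus\phi(V(F))$. Each good buffer is fitted by at least $|U|/Q-n\ge|U|/(2Q)$ vertices of $Y$. Apply Lemma~\ref{lem:GJ}, with $\delta=1/(2Q)$, to the relation of fitting between the good buffers and $Y$. As $Q$ is large, we may take $\kappa\ge Q^{-28}$. We obtain a set $B'$ of at least $Q^{-29}n$ good buffers and an injection $f$, with at least $Q^{-57}n$ disjoint pairs $(z,w)$ for any two distinct elements of $B'$. Let $\psi$ be the embedding that agrees with $f$ on $B'$ and with $\phi$ elsewhere. Put $h=|S|/J^2$ and
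\begin{gather*}
X=\{x\in S\setminus\psi(V(F)):x\text{ fits at least $2h$ buffers in }B'\},\\
A=\psi(V(F))\cup X,\qquad W=f(B').
\end{gather*}
Property~(i) is immediate. Note that $1\le h\le Q^7n/J^2$.

By double counting, at least $|U|/(4Q)\ge2n$ vertices of $Y$ each fit at least $|B'|/(4Q)\ge Q^{-31}n$ buffers in $B'$. All of them lie in $W\cup X$, so $|X|\ge n$. Let $v$ be any one of these vertices. If $P\subseteq S\setminus A$ and $|P|\le J$, then the vertices of $P$ together fit at most $2hJ\le Q^{-32}n$ buffers in $B'$. So at least $Q^{-31}n-Q^{-32}n\ge Q^{-32}n$ good buffers have their slots in the set~\eqref{eq:test}. By the choice of $\phi$, this set has measure at least $\eps$. This proves~(iii).

For~(ii), let $W'\subseteq W$ with $|W'|\le h$. Set aside $X_1\subseteq X$ with $|X_1|=|W'|$. By Proposition~\ref{prop:greedy}, fewer than $J$ tiles cover all of $X\setminus X_1$ except for a set $X_2$ with $|X_2|\le h$. Since $|W\setminus W'|\ge Q^5h$, Corollary~\ref{cor:ramsey} gives a tile in $W\setminus W'$ whose vertex set $W''$ has size $|X_2|$. (If $X_2$ is empty, take $W''=\emptyset$.) It remains to modify $\psi$ so that its image gains $X_1\cup X_2$ and loses $W'\cup W''$. These two sets have the same size, which is at most $2h$.

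Greedily assign to the vertices of $X_1\cup X_2$ distinct buffers in $B'$ that they fit, and let $B_{\rm in}$ be the set of these buffers. Let $B_{\rm out}=f^{-1}(W'\cup W'')$. Pair each $x\in B_{\rm in}\setminus B_{\rm out}$ with a different $y\in B_{\rm out}\setminus B_{\rm in}$. Since $8h<Q^{-57}n$, we can greedily choose for each such $(x,y)$ a pair $(z,w)$ as in Lemma~\ref{lem:GJ}, so that the chosen pairs are disjoint from each other and from $B_{\rm in}\cup B_{\rm out}$. Now map $z$ to $f(x)$, $w$ to $f(z)$ and $y$ to $f(w)$, and map every buffer in $B_{\rm in}$ to its assigned vertex. Each buffer is mapped to a vertex that fits it, and the image changes as required. The resulting copy of $F$ consists of $m$ tiles, so we have used at most $m+J$ tiles in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We construct sets $V=S_1\supseteq S_2\supseteq\cdots$, stopping as soon as $|S_j|<N_0$. In step $j$ we apply Lemma~\ref{lem:abs} with $S=S_j$, as described below, and obtain $A_j$, $W_j$ and $v_j$. We then use Proposition~\ref{prop:greedy} to cover $S_j\setminus A_j$ with at most $J$ tiles, apart from a set $S_{j+1}$ with
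\begin{equation}\label{eq:shrink}
|S_{j+1}|\le|S_j|/J^3.
\end{equation}
The vertices of $A_j\setminus S_j$ are said to be \emph{borrowed}.

There are two kinds of step, \emph{base steps} and \emph{borrowing steps}. If step $a$ is a base step, we call $W_a$ a \emph{base set}. At step $j$, call a vertex $x\in S_j$ \emph{poor} if the following holds for every template and all base steps $a_1<\dots<a_{M-1}<j$: a random transversal of $W_{a_1},\ldots,W_{a_{M-1}},\{x\}$ realises the template with probability less than $\alpha$.

\medskip\noindent\textbf{Base step.}
Suppose that at least half of the vertices of $S_j$ are poor, and let $U$ be the set of poor vertices. Apply Lemma~\ref{lem:abs} to the system given by Corollary~\ref{cor:rich}. Then $A_j\subseteq S_j$, and $W_j$ consists of poor vertices.

\begin{claim}\label{claim:base}
There are fewer than $R$ base steps.
\end{claim}

\begin{proof}
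Otherwise, take a random transversal of the first $R$ base sets, in order. These sets are disjoint, and each consists of vertices that are poor with respect to the earlier ones. So the expected number of subsequences realising a template is less than $\binom RMt\alpha\le1$. This contradicts~\eqref{eq:R}.
\end{proof}

\noindent\textbf{Borrowing step.}
Suppose that more than half of the vertices of $S_j$ are not poor. By Claim~\ref{claim:base}, there are at most $tR^{M-1}\le Q/2$ choices of a template and base steps $a_1<\dots<a_{M-1}$. Hence one choice witnesses the failure of poorness for every vertex of some set $U\subseteq S_j$ with $|U|\ge|S_j|/Q$.

Let $O$ be the set of vertices borrowed so far; it is disjoint from $S_j$. By Lemma~\ref{lem:abs}(i) and~\eqref{eq:shrink}, every earlier base set $W_a$ satisfies $|W_a|\ge|S_j|$ and
\begin{equation}\label{eq:borrowed}
|W_a\cap O|\le\sum_{a<b<j}|S_b|\le\frac{2|S_a|}{J^3}\le\frac{2Q^{36}}{J^3}\,|W_a|.
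\end{equation}
A random transversal of $W_{a_1},\ldots,W_{a_{M-1}},U$ therefore meets $O$ with probability at most $2MQ^{36}/J^3\le\alpha/2$. So with probability at least $\alpha/2$ it avoids $O$ and realises the template. Lemma~\ref{lem:rich} gives a colour $i$ and a system that is rich in $\Gamma_i-O$, with $\nu_1$ uniform on $U$. We apply Lemma~\ref{lem:abs} to this system. The newly borrowed vertices lie in base sets and outside $O$.

The \emph{type} of this step is $(i,\nu_2,\ldots,\nu_q)$. The measures are determined by a list of base sets, of a fixed length that is at most $M-1$. So there are at most $rR^{M-1}\le Q/2$ types.

\begin{claim}\label{claim:type}
There are at most $J$ borrowing steps of each type.
\end{claim}

\begin{proof}
Suppose that steps $j_0<\dots<j_J$ have the same type. They then share the colour $i$ and the measure $\mu$. For $b>a$ we have $v_{j_b}\in S_{j_b}\subseteq S_{j_a}\setminus A_{j_a}$. By Lemma~\ref{lem:abs}(iii), each of the sets
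\[
\Fit_i(v_{j_a})\setminus\bigcup_{b>a}\Fit_i(v_{j_b}),\qquad 0\le a\le J,
\]
has measure at least $\eps$. These sets are pairwise disjoint, so $\mu$ has total mass at least $(J+1)\eps>Q$. This is a contradiction.
\end{proof}

By Claims~\ref{claim:base} and~\ref{claim:type}, the construction stops after at most $R+QJ/2\le QJ$ steps. Let $O$ now be the set of all borrowed vertices. As in~\eqref{eq:borrowed}, we have $|W_a\cap O|\le|S_a|/J^2$ for every base step $a$. The set $V$ is partitioned into
\begin{itemize}
\item the tiles chosen greedily, at most $J$ in each step;
\item the sets $A_a\setminus(W_a\cap O)$ for base steps $a$, and the sets $A_j$ for borrowing steps $j$;
\item a final set of fewer than $N_0$ vertices.
\end{itemize}
By Lemma~\ref{lem:abs}(ii), each set of the second kind has a tiling with at most $m+J$ tiles. Proposition~\ref{prop:greedy}, with $\eta=1/(2N_0)$, tiles the final set. Since $m\le5\lambda J^2$, the total number of tiles is at most
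\[
QJ(m+2J)+\lceil2Q^5\ln(2N_0)\rceil\le8\lambda QJ^3\le\lambda Q^{500d}.
\]
The theorem now follows from~\eqref{eq:Q}.\qed

\section{Concluding Remarks}\label{sec:concluding}

We first give the lower bounds. Part~(ii) adapts an example of Pokrovskiy presented in~\cite{CM}.

\begin{prop}\label{prop:lower}
Let $k,r\ge2$, $d\ge k$ and $\lambda\ge1$.
\begin{enumerate}[(i)]
\item Some $\cF\in\cF_k(d,1)$ satisfies $\tau_r(\cF)\ge\big(R_r(K^{(k)}_{d+1})-1\big)/(d+2)^2$.
\item Some $\cF\in\cF_k(k-1,\lambda)$ satisfies $\tau_r(\cF)\ge\lambda/4$.
\end{enumerate}
\end{prop}

\begin{proof}
For~(i), let $F_n$ have no edges if $n<(d+2)^2$, and otherwise let it be $K^{(k)}_{d+1}$ together with isolated vertices. In a colouring with no monochromatic $K^{(k)}_{d+1}$, every tile has fewer than $(d+2)^2$ vertices.

For~(ii), a \emph{book} consists of a set of $k-1$ vertices, called the spine, and further vertices that each form an edge with the spine. We also count any set of fewer than $k$ vertices as a book, equal to its spine. For $n\ge2$, let $F_n$ be a disjoint union of $\lceil(\log n)/\lambda\rceil$ books whose orders are as equal as possible. Then $\cF\in\cF_k(k-1,\lambda)$.

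Colour $K_N^{(k)}$ randomly with two colours, and put $p=\lfloor\frac12\log N\rfloor$. Fix at most $p$ disjoint spines and a colour for each. Every other vertex extends none of the spines in the chosen colour with probability at least $2^{-p}\ge N^{-1/2}$, and these events are independent. So the corresponding books can cover all vertices with probability at most $\exp(-(N-kp)/\sqrt N)$. There are only $\exp(O(\log^2N))$ choices of spines and colours. Hence, for large $N$, there is a colouring in which every tiling involves more than $\frac12\log N$ books. Each tile contains at most $2(\log N)/\lambda$ books.
\end{proof}

For $k\ge3$ and large $d$, the stepping-up lemma~\cite{EHR} gives $R_4(K^{(k)}_{d+1})\ge\tw_k(cd)$, where $c>0$ depends only on $k$. So the dependence on $d$ in Theorems~\ref{thm:main} and~\ref{thm:ramsey} is optimal for $r\ge4$. If $\lambda$ is replaced in~(ii) by any function $\lambda(n)\to\infty$, then each tile contains $o(\log N)$ books and the tiling number is infinite. Thus $n/\log n$ is the correct threshold for the maximum degree.

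The host need not be complete. We used completeness only through~\eqref{eq:R}, and the part of Lemma~\ref{lem:rich} dealing with constant templates is valid in every uniformity. If the host has bounded independence number, then~\eqref{eq:R} holds for constant templates and a suitable $R$, by Ramsey's theorem with the non-edges as an extra colour. The same proof therefore gives the following statement, in the setting considered for tight cycles in~\cite{BCFPS}.

\begin{thm}
For all $k,r,d,a$ there is a constant $C$ such that, for all $\lambda\ge1$ and $\cF\in\cF_k(d,\lambda)$, every $r$-edge-coloured $k$-graph with independence number at most $a$ has a tiling with at most $C\lambda$ tiles.
\end{thm}

For graphs there remains a gap between our exponent $O(d^6)$, which we have not tried to optimise, and the exponent $\Omega(d)$ given by Proposition~\ref{prop:lower}(i).

\begin{question}
Is $\tau_r(\cF)\le\lambda\,2^{O_r(d)}$ for every $\cF\in\cF_2(d,\lambda)$?
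\end{question}

A positive answer would imply Sudakov's conjecture~\cite{Sud} for all $n$-vertex graphs of maximum degree at most $n/\log n$.

\end{document}
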